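\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype,hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[nameinlink,capitalise]{cleveref}
\usepackage{cite}

\crefname{thm}{Theorem}{Theorems}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{prop}{Proposition}{Propositions}
\crefname{corollary}{Corollary}{Corollaries}
\crefname{section}{Section}{Sections}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

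\title[The asymptotic number of hypergraph degree sequences]
{The asymptotic number of hypergraph degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree sequence of a $k$-uniform hypergraph is the sorted list of its
vertex degrees. Asymptotic formulas are known for the number of score
sequences of tournaments and of degree sequences of graphs. Both rest on
classical characterizations of these sequences, whereas for $k\ge3$ it is
NP-complete to recognize a degree sequence. We show that, for every
$k\ge3$, the number of degree sequences on $n$ vertices is asymptotic to
$C_kn^{-1}(e\gamma_kN/n)^n$, where $N=\binom{n-1}{k-1}$ and
$\log(1/\gamma_k)>0$ is the least relative entropy of an even probability
density with respect to its own $(k-1)$th convolution power. We identify
the constant $C_k$, count labeled degree vectors, and find the limit shape
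and fluctuations of a random degree sequence. We also show that almost all
lattice points of the degree polytope are realized by hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

A {\it $k$-uniform hypergraph} on $n$ vertices is a family of $k$-element
subsets of $\{1,\ldots,n\}$, called edges. The degree of a vertex is the
number of edges that contain it, so it lies between $0$ and
\[
N=\binom{n-1}{k-1}.
\]
Sorting the degrees gives the {\it degree sequence} $D_1\le\cdots\le D_n$.
See Klivans and Reiner \cite{KR08} for background.

We fix $k$, and write $H_n$ for the number of degree sequences. The
corresponding problem for tournaments has a long history. Winston and
Kleitman \cite{WK83} and Kim and Pittel \cite{KP00} found the order
$4^n/n^{5/2}$ of the number of score sequences, and Kolesnik \cite{Kol23}
found its asymptotics. For graphs ($k=2$), Stanley \cite{Sta91} counted
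unsorted degree vectors, and Balister, Donderwinkel, Groenland, Johnston
and Scott \cite{BDGJS} proved that $H_n\sim c4^n/n^{3/4}$, improving bounds
of Burns \cite{Bur07}. The results on sorted sequences go back to the
inequalities of Landau \cite{Lan53} and of Erd\H{o}s and Gallai
\cite{EG60}, which reduce the problem to counting lattice paths.

For $k\ge3$ there is no such starting point. Liu \cite{Liu13} showed that
degree vectors are not the lattice points of any convex polytope, and Deza,
Levin, Meesum and Onn \cite{DLMO18} showed that recognizing them is
NP-complete. There are asymptotic formulas for the number of hypergraphs
with given degrees (see, e.g., \cite{KLW}). However, as far as we know,
$H_n$ has not been determined for any $k\ge3$, even up to a factor
$e^{o(n)}$. We determine it up to a factor $1+o(1)$.

\begin{thm}\label{T_main}
Let $k\ge3$. As $n\to\infty$,
\begin{equation}\label{E_main}
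H_n\sim\frac{C_k}{n}\left(\frac{e\gamma_kN}{n}\right)^n,
\end{equation}
where $C_k>0$ is given by \eqref{E_Ck} below, and $\gamma_k\in(0,1)$ is
given by
\begin{equation}\label{E_gamma}
\log\frac1{\gamma_k}
=\min_\nu\int_\R\nu(t)\log\frac{\nu(t)}{\nu^{*(k-1)}(t)}\,dt.
\end{equation}
The minimum is over all even probability densities $\nu$ on $\R$.
\end{thm}

Here $\nu^{*j}$ is the $j$th convolution power. It follows that, among all
non-decreasing sequences in $\{0,\ldots,N\}^n$, the proportion of degree
sequences has order $\gamma_k^n/\sqrt n$. For graphs this proportion has
order $n^{-1/4}$.

In geometric terms, the vectors $D/N$ lie in the zonotope
\[
Z_n=\frac1N\sum_{|e|=k}[0,\one_e]\subset[0,1]^n,
\]
whose dilate $NZ_n$ is the degree polytope of \cite{BS02,KR08}. Its facets
are not understood. We show that almost all degree sequences lie near a
single point of its boundary, and that near this point membership in $Z_n$
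is decided, in the limit, by two conditions. One is a quadratic inequality
for the bulk of the sequence. The other is a system of inequalities for the
few smallest and largest degrees, of the kind that describes the scores of
a bipartite tournament. We then count by tilting towards this point, as in
the dominating point method for large deviations (see Ney \cite{Ney83}).

\subsection{The growth rate}

The boundary point is described by a convolution equation.

\begin{thm}\label{T_rho}
Let $k\ge3$. There is exactly one pair, consisting of a number $\kappa>0$
and an even probability density $\rho$ with finite first moment, for which
\begin{equation}\label{E_rho}
\rho(t)=\left(\kappa+\int_t^\infty s\rho(s)\,ds\right)\rho^{*(k-1)}(t).
\end{equation}
This density attains the minimum in \eqref{E_gamma}, which is positive.
Moreover, $\log\rho$ is Lipschitz, $\rho$ decays exponentially, and
$(k-1)\kappa<1$.
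\end{thm}

In particular, $\rho^{*(k-1)}/\rho$ converges at infinity, a property
familiar from the theory of Chover, Ney and Wainger \cite{CNW73} used in
\cite{Kol23}. Let $R$ be the distribution function of $\rho$. Throughout,
we put
\begin{equation}\label{E_wpd}
w=R^{-1},\qquad p(x)=\kappa+\int_x^1w(z)\,dz,\qquad
d(x)=\int_0^x\frac{dz}{p(z)}.
\end{equation}
We will see that $d(1)=1$ and $\gamma_k=\exp(-\int_0^1\log p)$. We do not
have a closed form for $\gamma_k$, but trial functions bound it from both
sides. For instance, $0.90<\gamma_3<0.93$; see \cref{S_constant}.

\subsection{Labeled degree vectors}

Let $L_n$ be the number of degree vectors, without sorting. For $k=3$ and
$n\le8$ these numbers were computed by Klivans and Reiner \cite{A121271}.
Put $\iota=\int_0^1p$ if $k=3$, and $\iota=0$ if $k\ge4$.

\begin{corollary}\label{C_lab}
As $n\to\infty$,
\[
L_n\sim e^{-\iota}\,n!\,H_n
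\sim\sqrt{2\pi}\,e^{-\iota}C_k\frac{(\gamma_kN)^n}{\sqrt n}.
\]
\end{corollary}

\subsection{Holes}

Call an integer point of $NZ_n$ {\it admissible} if the sum of its
coordinates is divisible by $k$. Klivans and Reiner \cite{KR08} asked
whether every admissible point is a degree vector, and Liu \cite{Liu13}
found counterexamples. Asymptotically, the answer is yes.

\begin{corollary}\label{C_holes}
The proportion of admissible points that are degree vectors tends to $1$,
and the same holds among non-decreasing admissible points. There is a
polynomial time algorithm that finds a realization for all but $o(H_n)$ of
the degree sequences.
\end{corollary}

For hypergraphs with edges of all sizes, the analogue of the first
statement is due to Bach, Eisenbrand and Pinchasi \cite{BEP}.

\subsection{Limiting distribution}\label{S_introLD}

Let $\mathsf B$ be a standard Brownian motion, and let $\xi$ be the
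Gaussian process
\begin{equation}\label{E_xi}
\xi(x)=\int_0^x\frac{d\mathsf B(z)}{p(z)}
\quad\text{conditioned on}\quad\xi(1)=\mathsf B(1)=0.
\end{equation}
Let $\alpha_1<\alpha_2<\cdots$ and $\beta_1<\beta_2<\cdots$ be Poisson
processes of rate $\kappa$ on $(0,\infty)$, with $\xi,\alpha,\beta$
independent. Consider the inequalities
\begin{equation}\label{E_GR}
\alpha_1+\cdots+\alpha_i+\beta_1+\cdots+\beta_j>(k-1)ij,
\qquad i,j\ge0,\quad i+j\ge1.
\end{equation}
Finally, let $Q\ge0$ be the quadratic form defined in \eqref{E_Q} below. It
measures the curvature of the boundary of $Z_n$, in the limit.

\begin{corollary}\label{C_lim}
Let $D$ be a uniformly random degree sequence. Then
$\max_i|D_i/N-d(i/n)|\to0$ in probability. The triple
\[
\sqrt n\left(\frac{D_{\lceil nx\rceil}}N-d(x)\right)_{0<x\le1},\qquad
\left(\frac{nD_i}N\right)_{i\ge1},\qquad
\left(\frac{n(N-D_{n+1-i})}N\right)_{i\ge1}
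\]
converges in distribution to $(\xi,\alpha,\beta)$, biased by $e^{-Q(\xi)}$
and conditioned on \eqref{E_GR}. The convergence is in $L^2(0,1)$ for the
first entry, and in the product topology for the other two.
\end{corollary}

\section{The convolution equation}\label{S_conv}

From now on $k\ge3$ and $r=k-1$. The letters $c$ and $C$ denote positive
constants that may change from line to line.

Let $X=(X_1,\ldots,X_k)$ be uniform on $(0,1)^k$. For functions on $(0,1)$
we write $\ip yz=\int_0^1yz$ and
\[
\Sigma y=y(X_1)+\cdots+y(X_k),\qquad h(y)=\frac1k\E(\Sigma y)_+.
\]
A {\it kernel} is a measurable function $W:(0,1)^k\to[0,1]$, not
necessarily symmetric. Its {\it degree function} $\deg W$ is the average of
its $k$ marginals, so that
\begin{equation}\label{E_deg}
\ip y{\deg W}=\frac1k\E(W\Sigma y)\le h(y),
\end{equation}
with equality if $W=\one\{\Sigma y>0\}$. For $k=2$, such functions were
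studied by Chatterjee, Diaconis and Sly \cite{CDS11}.

For $a\le1/2$, let $B_-$ and $B_+$ count the coordinates of $X$ in $(0,a]$
and $[1-a,1)$. Every kernel satisfies
\begin{equation}\label{E_corner}
\begin{split}
\int_0^a\deg W+\int_{1-a}^1(1-\deg W)
&=\frac1k\E\big(B_-W+B_+(1-W)\big)\\
&\ge\frac1k\P(B_-=B_+=1)=ra^2(1-2a)^{k-2}.
\end{split}
\end{equation}
Since $r>1$, the function $x\mapsto x$ is not a degree function. This is
the basic difference between hypergraphs and graphs.

\begin{proof}[Proof of \cref{T_rho}]
{\it Step 1: a smoothed equation.}
Let $\mathcal U$ be the set of symmetric unimodal laws on $\R$ (an atom at
$0$ is allowed) with first absolute moment at most $64k$. It is convex and
weakly compact. Fix $\eps\in(0,1]$. For $\nu\in\mathcal U$, let $g$ be the
density of the convolution of $\nu^{*r}$ with the centered normal law of
variance $\eps^2$. Convolution preserves symmetric unimodality (Wintner's
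theorem, see \cite{DJ88}), so $g$ is even and non-increasing on
$[0,\infty)$. Also $\int|t|g\le64k^2$. Put
\[
q(t)=\frac1z\exp\left(-\int_0^tsg(s)\,ds\right),
\]
where $z\le1$ is chosen so that $\int qg=1$.

By Markov's inequality, $\int_0^{128k^2}g\ge1/4$. By monotonicity, there is
therefore a $t_0\le16k$ with $\int_0^{t_0}g=1/(32k)$. Then
$\int_0^{t_0}sg(s)\,ds\le1/2$, and so $z\ge1/(32k)$. Hence
\begin{equation}\label{E_qb}
e^{-32k^2}\le q\le32k.
\end{equation}
As $q'=-tqg$, we get $\int|t|qg\le2q(0)\le64k$. Thus $\nu\mapsto qg$ maps
$\mathcal U$ into itself. The map is continuous, since weak convergence of
$\nu$ gives convergence of $g$ in $L^1$, and hence bounded pointwise
convergence of $q$. By the Schauder--Tychonoff theorem it has a fixed point
$\nu_\eps$.

For this fixed point, let $w_\eps$ be the quantile function, and let $G$ be
the distribution function of $g$. Put $p_\eps=q\circ w_\eps$ and
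$d_\eps=G\circ w_\eps$. By the chain rule,
\[
p_\eps'=-w_\eps,\qquad d_\eps'=1/p_\eps,\qquad d_\eps(0)=0,\qquad d_\eps(1)=1.
\]
Also $d_\eps=\deg W_\eps$, where $W_\eps=\Phi(\Sigma w_\eps/\eps)$ and
$\Phi$ is the standard normal distribution function.

\smallskip
{\it Step 2: removing the smoothing.}
Along a suitable sequence $\eps\to0$, we have $\nu_\eps\to\nu\in\mathcal U$,
the numbers $p_\eps(1/2)$ converge, and $W_\eps\to W$ weakly in $L^2$. The
quantile function $w$ of $\nu$ is continuous, so $w_\eps\to w$ and
$p_\eps\to p$ locally uniformly on $(0,1)$. The limit $p$ is symmetric
about $1/2$, obeys the bounds \eqref{E_qb}, and has $p'=-w$. Put
$\kappa=p(0)=p(1)>0$ and $d(x)=\int_0^x1/p$. Then $d(1)=1$ and $\deg W=d$,
and $W=\one\{\Sigma w>0\}$ almost everywhere on $\{\Sigma w\ne0\}$.

Suppose that $\theta=\nu(\{0\})>0$. Then $J=\{w=0\}$ is an interval of
length $\theta$. As $\nu$ is absolutely continuous away from $0$, we have
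$\Sigma w\ne0$ almost everywhere outside $J^k$. Therefore
$d\le(1-\theta^r)/2$ to the left of $J$, and $d\ge(1+\theta^r)/2$ to the
right. On $J$,
\[
d=(1-\theta^r)/2+\theta^r\tilde d,
\]
where $\tilde d$ is the degree function of $W$ restricted to $J^k$, with
$J$ rescaled to $(0,1)$. By continuity (or directly, if $\theta=1$),
$\tilde d$ runs from $0$ to $1$. It is affine, since $p$ is constant on
$J$. So $\tilde d(x)=x$, contrary to \eqref{E_corner}.

Hence $\nu$ has a density $\rho$. From here on, we put
\[
g=\rho^{*r},\qquad g_-=\rho^{*(r-1)},\qquad
q(t)=\kappa+\int_t^\infty s\rho(s)\,ds=p(R(t)),
\]
and $G$ is the distribution function of $g$. We have shown that
\begin{equation}\label{E_W0}
d=G\circ w=\deg W_0,\qquad\text{where }W_0=\one\{\Sigma w>0\}.
\end{equation}
If $\rho$ had support $[-s,s]$, then $d(1)=G(s)<1$. So $\rho$ has full
support. Differentiating $G=d\circ R$ gives $\rho=qg$, which is
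\eqref{E_rho}.

\smallskip
{\it Step 3: regularity.}
Let $\rho_1=(\rho-M)_+$ and $\psi=q(0)\rho_1^{*(r-1)}$, with $M$ so large
that $\|\psi\|_1\le1/2$. Then
$\rho_1\le q(0)\rho^{*r}\le\psi*\rho_1+C$. Iterating this gives
$\rho_1\le2C$. So $\rho$ is bounded, and hence $g$ and $\rho=qg$ are
continuous. For $t\ge2$, monotonicity gives
\[
\rho(t)\ge\kappa\int_1^2g_-(s)\rho(t-s)\,ds\ge c\rho(t-1).
\]
Thus $\rho(t+s)\le C\rho(t)$ for all $t$ and $|s|\le3$, and the same is
true of $g_-$. By unimodality, the total variation of $\rho$ on
$[j-1,j+2]$ is at most $C\rho(j)$. So, for $|s|\le1$,
\[
|g(t+s)-g(t)|
\le C\sum_{j\in\Z}g_-(t-j)\int_j^{j+1}|\rho(z+s)-\rho(z)|\,dz
\le C|s|g(t).
\]
As $q'=-t\rho$ is bounded and $q\ge\kappa$, both $\log g$ and $\log\rho$
are Lipschitz.

\smallskip
{\it Step 4: the tails.}
Since $w$ is unbounded, $(p(x)-\kappa)/x\to\infty$ as $x\to0$. So, for any
$M$, we have $2\int_0^ad\le a^2/\kappa-Ma^3$ for small $a$. On the other
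hand, \eqref{E_corner} and the symmetry $d(1-x)=1-d(x)$ give
$2\int_0^ad\ge ra^2-Ca^3$. Hence $r\kappa<1$.

This forces light tails (cf.\ Foss and Korshunov \cite{FK07}). Indeed,
choose $r'>r$ and $t_0>0$ so that $g\ge r'\rho$ on $[t_0,\infty)$. Let
$\psi(t)=\exp(\delta\min(t_+,M))-1$ and $I(M)=\int\psi\rho$. Since $1+\psi$
is submultiplicative,
\[
(1+I(M))^r-1\ge\int\psi g\ge r'\big(I(M)-e^{\delta t_0}+1\big).
\]
Fix $I_0>0$ with $(1+I_0)^r-1<r'I_0$. If $\delta>0$ is small, the display
shows that $I(M)\ne I_0$ for all $M$. But $I$ is continuous and $I(0)=0$,
so $I<I_0$ always. Thus $\rho$ has an exponential moment, and by
monotonicity $\rho(t)\le Ce^{-c|t|}$.

\smallskip
{\it Step 5: minimality and uniqueness.}
Let $(\kappa,\rho)$ be any solution, with $w$ its quantile function and $p$
as in \eqref{E_wpd}. Let $\nu$ be any even density, with distribution
function $R_\nu$ and quantile function $w_\nu$. By Fubini's theorem and
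\eqref{E_deg},
\[
\int(p\circ R_\nu)\,\nu^{*r}
=\kappa+\ip w{\deg\one\{\Sigma w_\nu>0\}}\le\kappa+h(w).
\]
For $\nu=\rho$ there is equality, and the left side is $1$. Hence
\begin{equation}\label{E_one}
\kappa+h(w)=1,
\end{equation}
and $(p\circ R_\nu)\nu^{*r}$ always has mass at most $1$. By Gibbs'
inequality,
\[
\int\nu\log\frac{\nu}{\nu^{*r}}\ge\int\nu\log(p\circ R_\nu)=\int_0^1\log p,
\]
with equality if and only if $\nu=(p\circ R_\nu)\nu^{*r}$. So every
solution is a minimizer. By the equality case, all solutions have the same
function $p$, and hence the same $\kappa$ and $w$. Finally, $p$ is not
constant and $\int_0^11/p=1$, so $\int_0^1\log p>0$ by Jensen's inequality.
\end{proof}

\subsection{Linearization}

We now identify functions of $x\in(0,1)$ with functions of $t=w(x)\in\R$.
Then $w$ becomes the identity, $\ip yz=\int yz\rho\,dt$, and the
coordinates of $X$ become independent with density $\rho$. By
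\cref{T_rho},
\begin{equation}\label{E_tails}
g(t)\le C\rho(t),\qquad\rho(t)\le CR(-|t|),\qquad
|w(x)|\le C\log(1/x)\quad(x\le1/2).
\end{equation}

Let $\sigma$ be the finite measure on the hyperplane
$\{t_1+\cdots+t_k=0\}$ with density $\prod_i\rho(t_i)$, with respect to any
$k-1$ of the coordinates. Its marginals have densities $\rho(t)g(t)$ and
$\rho(t)\rho(s)g_-(t+s)$. So, if $\rho y,\rho u\in L^2(\R)$, then
\begin{equation}\label{E_A}
\frac1k\int\Sigma y\,\Sigma u\,d\sigma=\ip y{A(\rho u)},
\qquad
A\phi(t)=\frac{\phi(t)}{q(t)}+r\int g_-(t+s)\phi(s)\,ds.
\end{equation}
We also note that, for locally integrable $y$,
\begin{equation}\label{E_Cauchy}
\Sigma y=0\ \ \sigma\text{-a.e.}
\quad\Longrightarrow\quad y=\theta w\ \text{ a.e., for some }\theta\in\R.
\end{equation}
To see this, apply $\partial_1\partial_2$, in the sense of distributions,
to $y(t_1)+\cdots+y(t_r)+y(-t_1-\cdots-t_r)=0$. This shows that $y$ is
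affine, and its constant term must vanish.

For $\eta>0$, put
\[
\cH=L^2(\R,\rho^{-4\eta}dt)\subset L^2(\R),\qquad
\cH_0=\{\xi\in\cH:\ip w\xi=0\}.
\]

\begin{lemma}\label{L_Fred}
If $\eta$ is small, then $A$ is bounded on $\cH$ and has range $\cH_0$.
\end{lemma}

\begin{proof}
Let $T\phi(t)=\int g_-(t+s)\phi(s)\,ds$. On $\cH$, this operator is
unitarily equivalent to the operator on $L^2(\R)$ with integral kernel
\[
g_-(t+s)\big(\rho(s)/\rho(t)\big)^{2\eta}\le g_-(t+s)e^{C\eta|t+s|}.
\]
Both $g_-$ and $q-\kappa$ decay exponentially, and $r\kappa<1$. So, for
small $\eta$, Young's inequality gives $\|r\kappa T\|<1$, and $(q-\kappa)T$
is Hilbert--Schmidt. Therefore
\[
qA=(I+r\kappa T)+r(q-\kappa)T
\]
is Fredholm of index $0$, and so is $A$. By \eqref{E_A} and
\eqref{E_Cauchy}, the null space of $A$ has dimension at most $1$. Taking
$y=w$ in \eqref{E_A} shows that the range lies in $\cH_0$, which has
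codimension $1$.
\end{proof}

We fix such an $\eta\in(0,1/4)$, so small that also
\begin{equation}\label{E_eta}
\int R(-|t|)\rho(t)^{-4\eta}\,dt<\infty,
\end{equation}
and a bounded right inverse $A^{-1}:\cH_0\to\cH$. For $\xi\in\cH_0$ and
$\rho u=A^{-1}\xi$, define
\begin{equation}\label{E_Q}
Q(\xi)=\frac1{2k}\int(\Sigma u)^2d\sigma
=\sup_{v\in C_c^\infty(\R)}
\left(\ip v\xi-\frac1{2k}\int(\Sigma v)^2d\sigma\right).
\end{equation}
The two expressions agree by \eqref{E_A}, as $\rho C_c^\infty$ is dense in
$\cH$. The process \eqref{E_xi} lies in $\cH_0$ almost surely. Indeed, its
variance is at most $C\min(x,1-x)$, so \eqref{E_eta} applies, and
$\ip w\xi=\mathsf B(1)=0$ by integration by parts.

\section{The boundary of the zonotope}\label{S_bdy}

We identify $y\in\R^n$ with the step function equal to $y_i$ on the
{\it cell} $((i-1)/n,i/n]$, and use $L^p(0,1)$ norms. The vector of cell
averages of a function $y$ is denoted by $\bar y$. By Jensen's inequality,
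$h(\bar y)\le h(y)$.

Let $\cD$ be the event that $X_1,\ldots,X_k$ lie in distinct cells. The
support function of $Z_n$ is
\[
h_n(y)=\max_{U\in Z_n}\ip yU=\frac1k\E\big((\Sigma y)_+\mid\cD\big),
\qquad y\in\R^n.
\]
So each kernel $W$ gives a point $\deg_nW\in Z_n$, defined by
\[
\ip y{\deg_nW}=\frac1k\E(W\Sigma y\mid\cD),\qquad y\in\R^n.
\]
Each single $X_j$ is independent of $\cD$, and $\P(\cD^c)\le k^2/n$. Hence
\begin{equation}\label{E_disc}
\big\|\deg_nW-\overline{\deg W}\big\|_\infty\le\frac{k^2}n,\qquad
|h_n(y)-h(y)|\le\frac{k^2}n\|y\|_1\quad(y\in\R^n).
\end{equation}
Errors of order $1/n$ affect the constant $C_k$, so we need more precision
in the direction $w$. For independent $T_i$ with density $\rho$, put
\begin{equation}\label{E_b}
b=\frac r2\Big(\E(2T_1+T_2+\cdots+T_{k-1})_+-\E(T_1+\cdots+T_k)_+\Big).
\end{equation}

\begin{lemma}\label{L_coll}
Suppose that $|F_n-(\Sigma w)_+|\le\Sigma\eps_n$ on $(0,1)^k$, where
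$\eps_n\to0$ in $L^1(0,1)$. Then
$\frac nk\big(\E F_n-\E(F_n\mid\cD)\big)\to b$.
\end{lemma}

\begin{proof}
The quantity equals
$\frac nk\P(\cD^c)\big(\E(F_n\mid\cD^c)-\E(F_n\mid\cD)\big)$, and
$\frac nk\P(\cD^c)\to r/2$. Under both conditional laws each $X_j$ is
uniform. So we may replace $F_n$ by $(\Sigma w)_+$, which is continuous and
uniformly integrable. Given $\cD$, the law of $X$ tends to the uniform law.
Given $\cD^c$, it tends weakly to the law in which one random pair of
coordinates coincides.
\end{proof}

Next, we show that admissible points can fail to be degree vectors only
very near the boundary (cf.\ \cite{BEP}).

\begin{lemma}\label{L_round}
Let $D\in\Z^n$ be non-decreasing, with sum divisible by $k$. If
$D+[-2k-2,2k+2]^n\subset NZ_n$, then $D$ is a degree sequence, and a
realization can be found in polynomial time.
\end{lemma}

\begin{proof}
Obtain $D'$ from $D$ by subtracting $2k+2$ from the first
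$\lfloor n/2\rfloor$ entries and adding $2k+2$ to the last
$\lfloor n/2\rfloor$. By linear programming, write $D'=\sum_ec_e\one_e$
with $c_e\in[0,1]$. Note that $\sum_ec_e=\sum_iD_i/k$ is an integer.

The Beck--Fiala theorem \cite{BF81} states that, if a $0$-$1$ matrix has at
most $\ell$ ones in each column, then any vector with entries in $[0,1]$
can be rounded to a $0$-$1$ vector, in polynomial time, so that no entry of
its image changes by more than $\ell$. Apply this to the vertex-edge
incidence matrix with an extra row of ones, so that $\ell=k+1$. Then add or
delete at most $k+1$ edges, to make the number of edges correct. The
resulting degree vector $D''$ has the same sum as $D$, and
$\|D''-D'\|_\infty\le2k+2$. Hence $D''_i\le D_i$ for the first
$\lfloor n/2\rfloor$ entries, and $D''_i\ge D_i$ for the last
$\lfloor n/2\rfloor$.

If $D''\ne D$, there are thus $i<j$ with $D''_i<D_i\le D_j<D''_j$. As $j$
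has larger degree than $i$, some edge contains $j$ but not $i$, and becomes
a non-edge when $j$ is replaced by $i$. Make this standard replacement, and
repeat. After $O(n)$ steps we reach $D$.
\end{proof}

Let $\cS$ be the space of real sequences with $\alpha_i/i\to1/\kappa$,
under the metric $\sup_i|\alpha_i-\alpha_i'|/i$. It is a copy of the
separable Banach space $c_0$. The {\it state} of a non-decreasing
$U\in[0,1]^n$ is the point
$\Theta_n=(\tau_n,\xi_n,\alpha^n,\beta^n)$ of $\R\times\cH\times\cS^2$
given by
\begin{gather*}
\tau_n=n\ip w{d-U},\qquad\xi_n=\sqrt n\,(U-d)\one_{(1/n,1-1/n]},\\
\alpha^n_i=nU_i,\qquad\beta^n_i=n(1-U_{n+1-i})\qquad(i\le\sqrt n),
\end{gather*}
and $\alpha^n_i=\beta^n_i=i/\kappa$ for $i>\sqrt n$. Since
$\ip w{U}=\ip{\bar w}U$ and $h(w)=\ip wd$, it follows from \eqref{E_disc}
that
\begin{equation}\label{E_taulow}
\tau_n\ge-C\qquad\text{whenever }U\in Z_n.
\end{equation}

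The following result takes the place of the Erd\H{o}s--Gallai theorem.

\begin{prop}\label{P_bdy}
Let $U=U^{(n)}\in[0,1]^n$ be non-decreasing vectors whose states converge
to a point $(\tau,\xi,\alpha,\beta)$. Then $\xi\in\cH_0$, and the following
hold.
\begin{enumerate}
\item If $\tau<b+Q(\xi)$, or if one of the inequalities \eqref{E_GR} is
strictly reversed, then $U\notin Z_n$ for all large $n$.
\item If $\tau>b+Q(\xi)$ and \eqref{E_GR} holds, then there is a $c>0$ such
that $U+[-c/n,c/n]^n\subset Z_n$ for all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of \cref{P_bdy}, part (1)]
On the first and last cells, $U-d=O(1/n)$. So
\begin{equation}\label{E_orth}
\ip w{\xi_n}=-\tau_n/\sqrt n+O(n^{-3/2}\log n)=O(n^{-1/2}),
\end{equation}
and $\xi\in\cH_0$.

Let $v\in C_c^\infty(\R)$ and $y=w+n^{-1/2}v$. Integrating first over one
coordinate, across the hyperplane, we find that
\[
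h(y)-\ip yd=\frac1k\E\big(|\Sigma y|;\ \Sigma y\,\Sigma w<0\big)
=\frac1{2kn}\int(\Sigma v)^2d\sigma+o(1/n).
\]
By \cref{L_coll}, $h_n(\bar y)\le h(y)-b/n+o(1/n)$. Hence
\[
\liminf n\big(\ip{\bar y}U-h_n(\bar y)\big)
\ge b-\tau+\ip v\xi-\frac1{2k}\int(\Sigma v)^2d\sigma.
\]
If $\tau<b+Q(\xi)$, this is positive for some $v$, and so $U\notin Z_n$.

Next, suppose that $NU=\sum_ec_e\one_e$ with $c_e\in[0,1]$. Consider a set
$e$ that contains exactly one of the first $i$ vertices and exactly one of
the last $j$. It contributes $c_e+(1-c_e)=1$ to
\[
N(U_1+\cdots+U_i)+N\big((1-U_n)+\cdots+(1-U_{n+1-j})\big),
\]
and all other sets contribute non-negatively. The number of such sets is
$ij\binom{n-i-j}{k-2}\sim rijN/n$. So, if $U\in Z_n$ infinitely often, no
inequality in \eqref{E_GR} is strictly reversed.
\end{proof}

For the second part, we build a point $U'\in Z_n$ that is slightly further
out than $U$, both in the direction $w$ and at the two ends of the
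sequence. A compactness argument then shows that no other direction
matters.

\begin{proof}[Proof of \cref{P_bdy}, part (2)]
For $a\le1/2$ put $O_a=(0,a]\cup[1-a,1)$, and let
\[
m=\min_{j\le k}\min(X_j,1-X_j).
\]
The coordinate attaining $m$ is called the {\it most extreme}. Constants
may depend on the sequence $U^{(n)}$ and on the function $v$ chosen in
Step~1. Until $a_0$ is fixed in Step~3, they do not depend on $n$, $a$ or
$a_0$. All statements are for large $n$.

\smallskip
{\it Step 1: the bulk.}
Fix $\zeta\in C_c^\infty(\R)$ with $\ip w\zeta=1$, and put
\[
\xi_n'=\xi_n-\ip w{\xi_n}\zeta\in\cH_0,\qquad
\rho u_n=A^{-1}\xi_n',\qquad\rho u=A^{-1}\xi.
\]
Then $\rho u_n\to\rho u$ in $\cH$. By \eqref{E_orth},
\begin{equation}\label{E_target}
\|d+n^{-1/2}\xi_n'-U\|_\infty=O(1/n).
\end{equation}
We would like to shift the threshold in $W_0$ by $n^{-1/2}\Sigma u_n$.
Since $u_n$ is rough, we place its rough part in the first coordinate only.
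Choose $v\in C_c^\infty(\R)$, with $\rho v$ so close to $\rho u$ that
$\Psi=\Sigma v+k(u-v)(t_1)$ satisfies
\begin{equation}\label{E_delta}
\delta:=\tau-b-\frac1{2k}\int\Psi^2d\sigma>0.
\end{equation}
Put $f_n=k(u_n-v)$ and
\begin{gather*}
\Psi_n=\Sigma v+f_n(t_1),\qquad F_n=1+f_n(t_1)^2,\\
\psi_n=n^{-1/2}\big(\Sigma v+f_n(t_1)\one\{|f_n(t_1)|\le\sqrt n\}\big),
\qquad V_n=\one\{\Sigma w+\psi_n>0\}.
\end{gather*}
Then $|\psi_n|\le2$, $\psi_n^2\le CF_n/n$ and
$|\psi_n-n^{-1/2}\Psi_n|\le F_n/n$. Both $\Psi_n$ and $\sqrt n\psi_n$ tend
to $\Psi$ in $L^2(\sigma)$.

The first marginal of $\sigma$ restricted to $\{m\le a\}$ has density at
most $C\rho\min(\rho,a)$. Indeed, it is at most $\rho g\le C\rho^2$. If the
first coordinate is in $O_a$, then $\rho\le Ca$ by \eqref{E_tails}.
Otherwise some other coordinate is in $O_a$, and the density is at most
$2ra\|g_-\|_\infty\rho$. As $\rho f_n$ is bounded in $\cH$, it follows that
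\begin{equation}\label{E_mu}
\int_{\{m\le a\}}F_n\,d\sigma
\le Ca^{4\eta}\int(1+f_n^2)\rho^{2-4\eta}\,dt\le Ca^{4\eta}.
\end{equation}

Now take $i\ne1$, and fix all coordinates except $t_i$. Let $t^\circ$ be
the point where the resulting line meets the hyperplane. Along the line,
$\Sigma w+\psi_n$ has derivative $1+O(n^{-1/2})$. So $V_n-W_0$ equals the
sign of $\psi_n(t^\circ)$ on an interval with endpoint $t_i^\circ$ and
length
\begin{equation}\label{E_ell}
\ell=|\psi_n(t^\circ)|(1+O(n^{-1/2})),
\end{equation}
and vanishes elsewhere. On this interval
$\rho(t_i)=\rho(t_i^\circ)(1+O(\ell))$. Therefore
\[
\int(V_n-W_0)\rho(t_i)\,dt_i
=\rho(t_i^\circ)\big(n^{-1/2}\Psi_n(t^\circ)+O(F_n(t^\circ)/n)\big).
\]
To compute the $j$th marginal, use this with some $i\notin\{1,j\}$, which
exists as $k\ge3$. For $|y|\le\one_{O_a}$ we obtain, by \eqref{E_mu},
\[
\ip y{\deg V_n-d}
=\frac1{k\sqrt n}\int\Sigma y\,\Psi_n\,d\sigma+O(a^{4\eta}/n).
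\]
By the symmetry of $\sigma$, we may replace $\Psi_n$ here by $\Sigma u_n$.
The main term is then $n^{-1/2}\ip y{\xi_n'}$, by \eqref{E_A}. With
\eqref{E_target}, this gives
\begin{equation}\label{E_V1}
\int_{O_a}|\deg V_n-U|\le Ca^{4\eta}/n,\qquad a\le1/2.
\end{equation}
In the same way,
\begin{equation}\label{E_V2}
\begin{split}
n\ip w{d-\deg V_n}&=\frac nk\E\big(|\Sigma w|\,|V_n-W_0|\big)\\
&=\frac n{2k}\int\ell^2(1+O(\ell))\,d\sigma
\to\frac1{2k}\int\Psi^2d\sigma,
\end{split}
\end{equation}
since $\ell$ is bounded and $\sqrt n\,\ell\to|\Psi|$ in $L^2(\sigma)$.

\smallskip
{\it Step 2: the ends.}
Let $W_\infty$ be the kernel equal to $1$ if the most extreme coordinate
exceeds $1/2$, and $0$ otherwise. Then $\deg W_\infty(x)\le rx$ for
$x\le1/2$, whereas $d(x)\sim x/\kappa$ as $x\to0$. Since $r\kappa<1$, this
kernel has more extreme degrees at the ends than $W_0$ does. For a small
$a_0>0$, put
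\[
\chi(z)=\min(1,z^{2\eta-2}/n)\one\{z\le a_0\},\qquad
W_n=\chi(m)W_\infty+(1-\chi(m))V_n.
\]
Note that $\chi=1$ on $(0,z_n]$, where $z_n=n^{-1/(2-2\eta)}$, and that
$nz_n\to\infty$ and $nz_n\le\sqrt n$. We have
\[
W_n-V_n=\chi(m)(W_\infty-W_0)-\chi(m)(V_n-W_0),
\]
and we estimate the two terms separately.

Given that $X_j=z\le1/2$, the probability that $X_j$ is the most extreme
coordinate and $W_0\ne W_\infty$ is at most $d(z)\le Cz$. The same holds
given $X_j=1-z$. Hence
\begin{equation}\label{E_end1}
\E\big(\chi(m)|W_\infty-W_0|;\ m\le a\big)
\le C\int_0^az\chi(z)\,dz\le Ca^{2\eta}/n.
\end{equation}

For the second term, we claim that
\begin{equation}\label{E_end2}
\E\big(\chi(m)|V_n-W_0|;\ m\le a\big)\le Ca^{3\eta}/n.
\end{equation}
Given $\min(X_j,1-X_j)=z$, the event $\{|\Sigma w|\le a^\eta\}$ has
probability at most $Ca^\eta z$, by \eqref{E_tails}. So this event
contributes at most $Ca^\eta\int_0^az\chi(z)\,dz\le Ca^{3\eta}/n$. On its
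complement, bound $\chi$ by $1$, take a union bound over $j$ with
$X_j\in O_a$, and integrate first over some $t_i$ with $i\notin\{1,j\}$.
Only lines with $\ell>a^\eta$ contribute, and for these
$\ell\le\ell^2/a^\eta\le CF_n/(na^\eta)$. Now \eqref{E_end2} follows by
\eqref{E_mu}.

Next, we show that the first term has a favorable sign. Let $\Gamma$ be the
average of the marginals of $\chi(m)(W_\infty-W_0)$, and put
$\Xi=(B_--B_+)(W_0-W_\infty)$. By the symmetry $x\mapsto1-x$,
\[
-\int_0^a\Gamma=\int_{1-a}^1\Gamma=\frac1{2k}\E(\chi(m)\Xi).
\]
Likewise $\E\Xi=2k\int_0^a(d-\deg W_\infty)\ge ca^2$ for small $a$. Suppose
that $B_-+B_+\le2$. If $B_->B_+$, then $B_+=0$ and $W_\infty=0$. If
$B_-<B_+$, then $B_-=0$ and $W_\infty=1$. So $\Xi\ge0$ on this event, and
$\chi(m)\ge\chi(a)$ whenever $\Xi\ne0$. The event $B_-+B_+\ge3$ has
probability $O(a^3)$, and probability $O(a^2)$ given one coordinate.
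Arguing as for \eqref{E_end1}, we find that
\[
\E(\chi(m)\Xi)\ge\chi(a)(ca^2-Ca^3)-C\int_0^a\chi(z)\min(z,a^2)\,dz.
\]
The last integral is at most $Ca^{4\eta}/n$. For $z_n\le a\le a_0$ we have
$\chi(a)a^2=a^{2\eta}/n$. Combining this with \eqref{E_V1} and
\eqref{E_end2}, we see that, if $a_0$ is small,
\begin{equation}\label{E_W1}
\int_0^a(U-\deg W_n)\ge\frac{ca^{2\eta}}n,\qquad
\int_{1-a}^1(\deg W_n-U)\ge\frac{ca^{2\eta}}n
\end{equation}
for $z_n\le a\le a_0$. By \eqref{E_V1}, \eqref{E_end1} and \eqref{E_end2},
\begin{equation}\label{E_W2}
\int_{O_a}|\deg W_n-U|\le Ca^{2\eta}/n,\qquad a\le1/2.
\end{equation}
Finally, $|\Sigma w|\le C\log(1/m)$. Summing \eqref{E_end1} and
\eqref{E_end2} over dyadic ranges of $m\le a_0$ gives
\begin{equation}\label{E_W3}
|\ip w{\deg W_n-\deg V_n}|\le Ca_0^\eta/n.
\end{equation}

\smallskip
{\it Step 3: the extreme vertices.}
Fix $r'\in(r,1/\kappa)$. By convergence in $\cS$, there is an $M$ such that
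$\alpha_i^n,\beta_i^n\ge r'i$ for all $i>M$. There are numbers
$\theta_{ij}\in[0,1]$, for $i,j\le M$, such that
\begin{equation}\label{E_flow}
r\sum_j\theta_{ij}<\alpha_i,\qquad r\sum_i(1-\theta_{ij})<\beta_j.
\end{equation}
Indeed, we must split a load $r$ on each edge of $K_{M,M}$ between its
endpoints, whose capacities are slightly less than $\alpha_i$ and
$\beta_j$. By the max-flow min-cut theorem, this is possible if every set
of vertices has enough capacity for the edges that it spans. This follows
from \eqref{E_GR}, as $\alpha$ and $\beta$ are non-decreasing.

Consider the points of $(0,1)^k$ with exactly one coordinate in the first
$M$ cells and exactly one in the last $M$. If these lie in the $i$th cell
and the $j$th cell from the end, reset $W_n$ to $\theta_{ij}$. Call the new
kernel $W_n'$. This changes the degree function by $O(1/n)$ pointwise, and
its inner product with $w$ by $O(n^{-2}\log n)$. Put
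\[
U'=\deg_nW_n'\in Z_n,\qquad E_n=n(U'-U).
\]

If a coordinate lies in the $i$th cell, with $i\le nz_n$, then $W_n'=0$
unless another lies in one of the last $\max(i,M)$ cells. Hence
$U_i'\le ri/(n-1)$ for $M<i\le nz_n$, and $nU_i'\to r\sum_j\theta_{ij}$ for
$i\le M$. By \eqref{E_flow} and the choice of $M$, we get $E_n\le-c$ on the
first $\lfloor nz_n\rfloor$ cells. For multiples $a$ of $1/n$ in
$[z_n,a_0]$, we have $\int_0^aE_n\le-ca^{2\eta}+Ca\le-a$, by \eqref{E_disc}
and \eqref{E_W1}, if $a_0$ is small. The other end is symmetric.
Interpolating between multiples of $1/n$, we conclude that
\begin{equation}\label{E_E1}
\int_0^aE_n\le-ca,\qquad\int_{1-a}^1E_n\ge ca,\qquad0<a\le a_0/2.
\end{equation}
Similarly, \eqref{E_disc} and \eqref{E_W2} give the first of the bounds
\begin{equation}\label{E_E2}
\int_{O_a}|E_n|\le Ca^{2\eta},\qquad\int_{O_a}|wE_n|\le Ca^\eta,
\qquad0<a\le1/2,
\end{equation}
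and the second follows by dyadic summation.

We have
\[
|W_n'\Sigma\bar w-(\Sigma w)_+|\le\Sigma|\bar w-w|+|\psi_n|+k\chi(m)|w(m)|,
\]
so \cref{L_coll} applies to $W_n'\Sigma\bar w$. It shows that
\[
\ip w{E_n}=\ip{\bar w}{E_n}=n\ip{\bar w}{\deg W_n'-U}-b+o(1).
\]
On the right, $\bar w$ may be replaced by $w$. This is because
$\bar w\to w$ locally uniformly, both are $O(\log(1/x))$ near $0$ (and
similarly near $1$), and \eqref{E_W2} also holds for $W_n'$. By
\eqref{E_delta}, \eqref{E_V2} and \eqref{E_W3},
\begin{equation}\label{E_E3}
\liminf\ip w{E_n}\ge\delta-Ca_0^\eta>0,
\end{equation}
if $a_0$ is small enough. We now fix such an $a_0$.

\smallskip
{\it Step 4: all other directions.}
Suppose that the conclusion fails. Then, along a subsequence, there are
$y_n\in\R^n$ with
\begin{equation}\label{E_sep}
\|y_n\|_1=1,\qquad h_n(y_n)\le\ip{y_n}U+o(1/n).
\end{equation}
Sorting $y_n$ leaves $h_n(y_n)$ unchanged and does not decrease
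$\ip{y_n}U$. So we may assume that $y_n$ is non-decreasing. As $U'\in Z_n$,
\begin{equation}\label{E_contra}
\limsup\ip{y_n}{E_n}\le0.
\end{equation}

By Helly's selection theorem, we may assume that $y_n$ converges to a
non-decreasing function $y$ on $(0,1)$, at all of its continuity points.
Since $U\to d$ in $L^2(0,1)$, and $d$ increases continuously from $0$ to
$1$, monotonicity gives $\|U-d\|_\infty\to0$. So, by \eqref{E_disc} and
\eqref{E_sep},
\[
\frac1k\E\big((\Sigma y_n)_+-W_0\Sigma y_n\big)=h(y_n)-\ip{y_n}d\le o(1).
\]
The integrand is non-negative. By Fatou's lemma, $\Sigma y\,\Sigma w\ge0$
almost everywhere. Hence $\Sigma y=0$ at each point of the hyperplane whose
coordinates are continuity points of $y$. By \eqref{E_Cauchy},
$y=\theta w$ with $\theta\ge0$, and so $y_n\to\theta w$ locally uniformly.

Write $y^a(x)=y(\max(a,\min(x,1-a)))$. By \eqref{E_E2} and \eqref{E_E3}, we
can fix $a\le a_0/2$ with $\delta'=\liminf\ip{w^a}{E_n}>0$. As $y_n$ is
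monotone, $y_n-y_n^a$ is a non-negative combination of functions
$-\one_{(0,z]}$ and $\one_{(1-z,1)}$ with $z\le a$. By \eqref{E_E1},
\[
\ip{y_n-y_n^a}{E_n}\ge c\|y_n-y_n^a\|_1.
\]
Moreover, $y_n^a\to\theta w^a$ uniformly, and $\|E_n\|_1$ is bounded. Hence
\[
\liminf\ip{y_n}{E_n}\ge\theta\delta'+c(1-\theta\|w^a\|_1)_+>0,
\]
which contradicts \eqref{E_contra}.
\end{proof}

\section{Proofs}\label{S_proofs}

We encode a sequence $0\le D_1\le\cdots\le D_n\le N$ by its gaps
$Y_0,\ldots,Y_n$, so that $D_i=Y_0+\cdots+Y_{i-1}$ and $\sum_jY_j=N$. Put
\[
K=N/n,\qquad p_j=p(j/n),\qquad\lambda_j=p_j/K,\qquad
\Delta=\int_0^1\frac{dx}{p(x)^2}-1>0.
\]
Note that $K\ge cn$. We make the gaps independent and geometric, with
\[
\P(Y_j=y)=(1-e^{-\lambda_j})e^{-\lambda_jy},\qquad y\ge0.
\]
Let $\cE_n$ be the event that $\sum_jY_j=N$ and $k$ divides $\sum_iD_i$. On
this event, let $\Theta_n$ be the state of $U=D/N$.

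\begin{proof}[Proof of \cref{T_main}]
On $\cE_n$, summation by parts and \eqref{E_one} give
\begin{equation}\label{E_tilt}
\sum_{j=0}^n\lambda_jY_j=n\big(\kappa+\ip wU\big)=n-\tau_n.
\end{equation}
Let $\cE_n'\subset\cE_n$ be the event that, in addition, $D$ is a degree
sequence. Then
\begin{equation}\label{E_count}
H_n=e^n\,\E(e^{-\tau_n};\cE_n')\prod_{j=0}^n\frac1{1-e^{-\lambda_j}}.
\end{equation}
We have $\sum_j\lambda_j/2\to\iota$ and $\sum_j\lambda_j^2\to0$. Since
$\log p$ is absolutely continuous, the trapezoid rule gives
$\sum_j\log p_j=n\int_0^1\log p+\log\kappa+o(1)$. Therefore
\begin{equation}\label{E_prod}
\prod_{j=0}^n\frac1{1-e^{-\lambda_j}}
\sim e^\iota\prod_{j=0}^n\frac K{p_j}
\sim\frac{e^\iota}\kappa K^{n+1}\gamma_k^n.
\end{equation}

For the expectation, we use the weight
\[
\omega(\tau)=\frac{1-\cos\tau}{\tau^2}+\frac{1+\cos\tau}{(\tau+\pi)^2}
\ge\frac c{1+\tau^2}.
\]
By the local limit theorem in \cref{A_tech} (\cref{L_llt}), the finite
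measures
\begin{equation}\label{E_Mn}
\mu_n(\cdot)=N\,\E\big(\omega(\tau_n);\ \cE_n,\ \Theta_n\in\cdot\big)
\end{equation}
converge weakly on $\R\times\cH\times\cS^2$ to
\begin{equation}\label{E_M}
\mu=\frac{\omega(\tau)\,d\tau}{2\pi k\sqrt\Delta}
\otimes{\rm Law}(\xi,\alpha,\beta),
\end{equation}
where $\xi,\alpha,\beta$ are as in \cref{S_introLD}. After normalizing,
Skorokhod's theorem lets us assume that the states converge almost surely.
Under $\mu$, it is a null event that $\tau=b+Q(\xi)$, or that equality
holds somewhere in \eqref{E_GR}. Also $cN/n\to\infty$. So, by \cref{P_bdy}
and \cref{L_round}, the indicator of $\cE_n'$ converges almost surely to
that of
\begin{equation}\label{E_good}
\{\tau>b+Q(\xi)\}\cap\{\text{\eqref{E_GR} holds}\}.
\end{equation}
By \eqref{E_taulow}, $e^{-\tau_n}/\omega(\tau_n)$ is bounded on $\cE_n'$.
Bounded convergence now gives
\begin{equation}\label{E_lim}
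N\,\E(e^{-\tau_n};\cE_n')\to
\frac{e^{-b}\,\E e^{-Q(\xi)}}{2\pi k\sqrt\Delta}\,
\P(\text{\eqref{E_GR} holds}).
\end{equation}
The last probability is $\sqrt{1-r^2\kappa^2}$, by \cref{P_edge} below.
Combining \eqref{E_count}, \eqref{E_prod} and \eqref{E_lim}, we obtain
\eqref{E_main} with
\begin{equation}\label{E_Ck}
C_k=\frac{e^{\iota-b}\sqrt{1-(k-1)^2\kappa^2}}{2\pi k\kappa\sqrt\Delta}\,
\E e^{-Q(\xi)}.
\end{equation}
This is positive, since $r\kappa<1$ and $Q(\xi)<\infty$ almost surely.
\end{proof}

\subsection{The constants}\label{S_constant}

The contribution of the extreme degrees to $C_k$ can be found exactly, by
counting spanning forests.

\begin{prop}\label{P_edge}
For independent Poisson processes $\alpha,\beta$ of rate $\kappa<1/r$, the
inequalities \eqref{E_GR} hold with probability $\sqrt{1-r^2\kappa^2}$.
\end{prop}

\begin{proof}
Let $\Lambda=\ell/(r\kappa)>\ell$. Give the vertices $v$ of $K_{\ell,\ell}$
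independent labels $x_v$, uniform on $[0,\Lambda]$. Consider the zonotope
\[
P=[0,\Lambda-\ell]^{2\ell}+\sum_{uv}[\one_u,\one_v],
\]
where the sum is over the edges. Its volume is the sum, over rooted
spanning forests, of $(\Lambda-\ell)$ to the number of roots. The Laplacian
of $K_{\ell,\ell}$ has eigenvalues $0$, $2\ell$, and $\ell$ with
multiplicity $2\ell-2$. So, by the matrix-tree theorem, the volume is
$(\Lambda-\ell)(\Lambda+\ell)\Lambda^{2\ell-2}$. Thus, for every $\ell$,
\[
\P(x\in P)=1-r^2\kappa^2.
\]

The support function of $P$ is
$(\Lambda-\ell)\sum_v(y_v)_++\sum_{uv}\max(y_u,y_v)$. It is linear on each
cone where the order and signs of the $y_v$ are fixed, and these cones are
generated by vectors $\pm\one_S$. Hence $x\in P$ if and only if, for all
sets $S$ of vertices,
\[
\sum_{v\in S}x_v\ge e(S)\qquad\text{and}\qquad
\sum_{v\in S}(\Lambda-x_v)\ge e(S),
\]
where $e(S)$ is the number of edges in $S$. Up to a null event, the first
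family is \eqref{E_GR}, with $i,j\le\ell$, for the sorted values of $rx_v$
on the two sides. The second is the same for $r(\Lambda-x_v)$.

By Chernoff's bound, with probability at least $1-Ce^{-cM}$, uniformly in
$\ell$, the $i$th term of each of these four sequences exceeds $ri$ for all
$i>M$. The same holds for the Poisson processes. On this event only the
inequalities with $i,j\le M$ matter: if $i\ge j$ and $i>M$, then inequality
$(i,j)$ follows from inequality $(i-1,j)$. As $\ell\to\infty$, the first
$M$ terms of the four sequences converge to those of four independent
Poisson processes of rate $\kappa$. Letting $M\to\infty$, we find that the
square of the desired probability is $1-r^2\kappa^2$.
\end{proof}

We turn to bounds for $\gamma_k$. Taking $\nu$ to be normal in
\eqref{E_gamma} gives
\[
\gamma_k\ge r^{-1/2}e^{(r-1)/2r},
\]
and so $\gamma_3>0.90$. For an upper bound, let
$\tilde p(x)=\tilde\kappa+\int_x^1y$ be positive. Integrating by parts,
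$\int_0^1\tilde p/p=\tilde\kappa+\ip yd\le\tilde\kappa+h(y)$. By Jensen's
inequality,
\[
\log\gamma_k\le\log(\tilde\kappa+h(y))-\int_0^1\log\tilde p.
\]
For $k=3$, take $y(x)=2x-1$ and $\tilde\kappa=0.11$. Then $h(y)=13/96$ and
$\int_0^1\log\tilde p=2(1.1\log1.1-0.1\log0.1-1)$. The bound is less than
$-0.074$, and so $\gamma_3<0.93$.

\subsection{Labeled degree vectors}

\begin{proof}[Proof of \cref{C_lab}]
Let $D$ be a uniformly random degree sequence. Then $L_n/(n!H_n)$ is the
expectation of $1/\prod_sm_s!$, where the $m_s$ are the multiplicities of
the values in $D$. Let $J$ be the number of gaps equal to $0$. Then
$1/\prod_sm_s!=2^{-J}$, unless $Y_0Y_n=0$ or two consecutive gaps vanish.
By \eqref{E_taulow}, \eqref{E_lim} and \eqref{E_dom} below, this exception
has probability $O(1/K+n/K^2)=o(1)$.

It remains to sum $2^{-J}$ over all degree sequences. The extra weight
changes the generating function of a gap from $1/(1-e^{-\lambda_j}z)$ to
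\[
\frac{1+e^{-\lambda_j}z}{2(1-e^{-\lambda_j}z)}.
\]
After normalizing, this is the law of $Y_j$ plus an independent Bernoulli
variable, to which \cref{L_llt} also applies. So the proof of \cref{T_main}
is unchanged, except that \eqref{E_prod} gains the factor
$\prod_j(1+e^{-\lambda_j})/2\to e^{-\iota}$. Hence
$L_n\sim e^{-\iota}n!H_n$, and Stirling's formula completes the proof.
\end{proof}

\subsection{Holes}

\begin{proof}[Proof of \cref{C_holes}]
In the proof of \cref{T_main}, replace the requirement that $D$ be a degree
sequence by $D\in NZ_n$, or by the hypothesis of \cref{L_round}. By
\cref{P_bdy}, the limiting event is \eqref{E_good} in each case. So all
three counts are asymptotically equal. This proves the claims for sorted
sequences. Each sorted exception has at most $n!$ rearrangements, so there
are $o(n!H_n)=o(L_n)$ exceptions in all, by \cref{C_lab}.
\end{proof}

\subsection{Limiting distribution}

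\begin{proof}[Proof of \cref{C_lim}]
A bounded continuous function of $\Theta_n$ can be inserted in the proof of
\eqref{E_lim}. So the state of a uniformly random degree sequence converges
in distribution. The limit is proportional to
$e^{-\tau}d\tau\otimes{\rm Law}(\xi,\alpha,\beta)$, restricted to
\eqref{E_good}. Integrating over $\tau$ gives the stated law. The space
$\cH$ embeds continuously in $L^2(0,1)$, and on the two cells omitted from
$\xi_n$ the variable $n(U-d)$ is tight. This proves the convergence of the
triple. The uniform convergence of $U$ to $d$ follows by monotonicity.
\end{proof}

\appendix

\section{Technical estimates}\label[appendix]{A_tech}

We prove the local limit theorem used in \cref{S_proofs}. As in Stone
\cite{Sto65}, the point of the weight $\omega$ is that its Fourier
transform is continuous and has compact support.

\begin{lemma}\label{L_llt}
The measures \eqref{E_Mn} converge weakly to \eqref{E_M}. If an event
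$\mathcal A$ is determined by $(Y_j)_{j\le2n/3}$, or by $(Y_j)_{j\ge n/3}$,
then
\begin{equation}\label{E_dom}
N\,\E(\omega(\tau_n);\cE_n\cap\mathcal A)\le C\,\P(\mathcal A).
\end{equation}
Both statements remain true if independent Bernoulli variables are added to
the $Y_j$.
\end{lemma}

\begin{proof}
We use only the following facts, which hold in both cases, uniformly in
$j$. We have $\E Y_j=K/p_j+O(1)$. The variable $p_jY_j/K$ converges to a
standard exponential variable, with all moments. Finally,
\begin{equation}\label{E_cf}
|\E e^{i\theta Y_j}|
\le\left(1+\frac{\sin^2(\theta/2)}{\sinh^2(\lambda_j/2)}\right)^{-1/2}
\le\big(1+cK^2\,{\rm dist}(\theta,2\pi\Z)^2\big)^{-1/2}.
\end{equation}
Let $S=\sum_jY_j$, and extend $\tau_n$ off $\cE_n$ by \eqref{E_tilt}. As
$1/p$ has bounded variation,
\begin{equation}\label{E_means}
\E D_j/N=d(j/n)+O(1/n),\qquad\E S=N+O(K),\qquad\E\tau_n=O(1).
\end{equation}

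{\it Fourier transforms.}
Let $f$ be continuous with compact support in $(0,1)$. Let $\Omega$ be the
sum of $\ip f{\xi_n}$ and a fixed real linear combination of the $Y_j/K$
and $Y_{n-j}/K$ with $j<M$. For $\vartheta\in\R$, write
$e^{i\vartheta\tau}\omega(\tau)=\int\phi(t)e^{-it\tau}dt$, where $\phi$ is
continuous with compact support. Since $N=K\sqrt n\cdot\sqrt n$, Fourier
inversion gives
\begin{multline}\label{E_inv}
N\,\E\big(\omega(\tau_n)e^{i\vartheta\tau_n+i\Omega};\cE_n\big)
=\frac1{2\pi k}\sum_{l=0}^{k-1}\iint\phi\Big(\frac t{\sqrt n}\Big)\\
\times\E\exp\bigg(is\frac{S-N}{K\sqrt n}-it\frac{\tau_n}{\sqrt n}+i\Omega
+\frac{2\pi il}k\sum_jD_j\bigg)\,ds\,dt,
\end{multline}
where $|s|\le\pi K\sqrt n$ and $|t|\le C\sqrt n$. For $M\le j\le n-M$, the
coefficient of $iY_j$ in the exponent is
\[
\theta_j=\frac{s+tp_j+O(1)}{K\sqrt n}+\frac{2\pi l(n-j)}k.
\]

If $l\ne0$, then one of any two consecutive $\theta_j$ is at distance at
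least $\pi/(2k)$ from $2\pi\Z$. By \eqref{E_cf}, these terms contribute
$O(N(C/K)^{n/3})=o(1)$.

Let $l=0$, and let $J$ be any subinterval of $(0,1)$. As $p$ is strictly
concave, $J$ contains two closed intervals with disjoint images under $p$.
For each $(s,t)$, we have $|s+tp|\ge c(|s|+|t|)$ throughout one of them.
Also $|\theta_j|\le\pi+o(1)$. So, by \eqref{E_cf}, the factors with
$j/n\in J$ have product at most
\begin{equation}\label{E_maj}
\big(1+c(|s|+|t|-C)_+^2/n\big)^{-cn}
\end{equation}
in modulus. This is decreasing in $n$, and integrable for large $n$. Hence
we may pass to the limit under the integral in \eqref{E_inv}.

By \eqref{E_means} and Lyapunov's central limit theorem,
\[
\left(\frac{S-N}{K\sqrt n},\ -\frac{\tau_n}{\sqrt n},\ \ip f{\xi_n}\right)
\xrightarrow{d}\big(\xi^0(1),\ \mathsf B(1),\ \ip f{\xi^0}\big),
\]
where $\xi^0(x)=\int_0^xd\mathsf B/p$. The $2M$ end variables $Y_j/K$
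converge jointly with these, to independent exponential variables of rate
$\kappa$. The pair $(\xi^0(1),\mathsf B(1))$ has covariance determinant
$\Delta$, and so has density $1/(2\pi\sqrt\Delta)$ at the origin.
Integrating over $(s,t)$ conditions this pair to vanish, and produces the
factor $(2\pi)^2/(2\pi\sqrt\Delta)$. As
$2\pi\phi(0)=\int e^{i\vartheta\tau}\omega(\tau)\,d\tau$, the limit of
\eqref{E_inv} is the corresponding Fourier transform of $\mu$. These
transforms determine $\mu$, so it remains to prove \eqref{E_dom} and
tightness.

\smallskip
{\it Domination and tightness.}
Let $J$ be $(2/3,1)$ or $(0,1/3)$, and condition on the $Y_j$ with
$j/n\notin J$. The same inversion, with the bound \eqref{E_maj}, shows that
the conditional expectation of $N\omega(\tau_n)\one\{S=N\}$ is at most $C$.
This proves \eqref{E_dom}.

The marginal of $\tau_n$ is tight, by L\'evy's continuity theorem. On
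$\{S=N\}$, the left half of $U$ is determined by $(Y_j)_{j\le2n/3}$, and
the right half by $(Y_j)_{j\ge n/3}$. By \eqref{E_dom} and symmetry, it is
enough to show that $\xi_n\one_{(0,1/2]}$ and $\alpha^n$ are tight under
$\P$, without conditioning. For $x,x'\in(1/n,1/2]$, independence and
\eqref{E_means} give
\[
\E\xi_n(x)^2\le Cx,\qquad
\E\big(\xi_n(x)-\xi_n(x')\big)^2\le C(|x-x'|+1/n).
\]
By the first bound and \eqref{E_eta}, the expected squared $\cH$-norm of
$\xi_n\one_{(0,a]}$ tends to $0$ as $a\to0$, uniformly in $n$. By the
second, on $[a,1/2]$ the function $\xi_n$ is approximated in mean square by
its averages over a fixed fine partition, for all large $n$. This gives
tightness in $\cH$. Finally, $\E\alpha_i^n/i\to1/\kappa$ uniformly in $i$,
and Kolmogorov's inequality on dyadic blocks gives
\[
\P\Big(\sup_{i\ge M}|\alpha_i^n-\E\alpha_i^n|/i>\eps\Big)\le\frac C{M\eps^2}.
\]
As each coordinate is tight, this gives tightness in $\cS$.
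\end{proof}

\end{document}
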